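\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exemple}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Pic}{\mathcal{P}\mathit{ic}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathbb{O}}
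\newcommand{\UU}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\hK}{\widehat{K}}

\title{On the ramified class field theory of singular relative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove ramified geometric class field theory for proper flat families of curves with arbitrary singularities, over an arbitrary base. The ramification need only be bounded on a dense set of fibers. We also treat torsors under finite flat commutative group schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f : X \to S$ be a proper flat morphism of finite presentation whose fibers are purely of dimension $1$. The scheme $S$ is arbitrary, and the fibers may be singular, reducible or nonreduced. Let $Y$ be a closed subscheme of $X$, possibly empty, which is finite locally free over $S$. Let $U$ be an open subscheme of $X \setminus Y$ which is quasi-compact over $S$ and dense in every fiber of $f$.

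Invertible sheaves on $X$ trivialized along $Y$ form a Picard stack $\Pic_S(X,Y)$, and relative effective Cartier divisors of $X$ contained in $U$ form a monoid $\Div^+_S(U)$. The two are related by the Abel-Jacobi morphism
$$
\Phi : \Div^+_S(U) \to \Pic_S(X,Y), \qquad D \mapsto (\Ow(D),1).
$$
A torsor $P$ over $U$ under a finite commutative group yields, by taking norms along divisors, a multiplicative torsor $\Nm(P)$ over $\Div^+_S(U)$. If $U$ is smooth over $S$, it is the degree $1$ part of this monoid, and $\Nm(P)$ carries the same information as $P$ (cf. \ref{sym}). In that case we write $\Phi_U$ for the restriction of $\Phi$ to $U$.

We determine when $\Nm(P)$ comes from $\Pic_S(X,Y)$. Let $x$ be a point of a geometric fiber, outside $U$. Local class field theory attaches to $P$ a multiplicative torsor over the units of each branch through $x$. We say that $P$ has ramification bounded by $Y$ at $x$ if the product of these torsors, counted with the multiplicities of the branches, splits over those units of the complete local ring at $x$ which are equal to $1$ on $Y$ (cf. \ref{bounded}). At a smooth point this is the usual bound on the conductor. At a node outside $Y$ it allows tame ramification, with opposite monodromies on the two branches, and at a cusp it allows some wild ramification (cf. \ref{examples}).

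\begin{teo}\label{introA} (Th. \ref{mainA}) Let $G$ be a finite \'etale commutative $S$-group scheme and let $P$ be a $G$-torsor over $U$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $P$ has ramification bounded by $Y$ above every point of $S$;
\item[$(ii)$] $P$ has ramification bounded by $Y$ above a dense set of points of $S$;
\item[$(iii)$] there are a multiplicative $G$-torsor $E$ over $\Pic_S(X,Y)$ and an isomorphism of multiplicative torsors $\Phi^* E \simeq \Nm(P)$.
\end{itemize}
The pair in $(iii)$ is unique up to unique isomorphism. If $U$ is smooth over $S$, then $\Phi_U^*$ is an equivalence from multiplicative $G$-torsors over $\Pic_S(X,Y)$ to $G$-torsors over $U$ satisfying $(i)$.
\end{teo}

The main theorem of Guignard (\cite{Gu}, Th. 1.1) is the implication $(i) \Rightarrow (iii)$, with the uniqueness of $E$, when $f$ is smooth and locally projective with connected geometric fibers, $U = X \setminus Y$, and $G = \Lambda^{\times}$ for a finite ring $\Lambda$ of cardinality invertible on $S$. He points out that his proof extends to all finite \'etale commutative $G$. Theorem \ref{introA} removes the assumptions on the curve, weakens the hypothesis to $(ii)$, and shows that the ramification condition is also necessary.

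For groups which are not \'etale, uniqueness fails over nonreduced bases, and geometric fibers no longer control existence (cf. \ref{counter}). We prove the following.

\begin{teo}\label{introB} (Th. \ref{mainB}, \ref{mainN}, \ref{mainC}) Let $G$ be a finite locally free commutative $S$-group scheme, and assume that $U$ is smooth over $S$.
\begin{itemize}
\item[$(a)$] Suppose that $U$ is the complement of a relative effective Cartier divisor $Z$ which meets every irreducible component of every fiber. Each $G$-torsor $P$ over $U$ has a local symbol $\chi_P$, which is a multiplicative $G$-torsor over the group of units of the completion of $X$ along $Z$ (cf. \ref{symbol}, \ref{locality}). Multiplicative $G$-torsors over $\Pic_S(X,Y)$ are equivalent to pairs formed by a $G$-torsor $P$ over $U$ and a splitting of $\chi_P$ over the units equal to $1$ on $Y$.
\item[$(b)$] If $S$ is reduced, then $\Phi_U^*$ is fully faithful. If $S$ is normal and integral, then $P$ lies in its essential image if and only if the generic fiber of $P$ does.
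\item[$(c)$] Suppose that $f$ is smooth, that $U = X \setminus Y$, that $Y$ meets every component of every fiber, and that $S$ is reduced or $G$ is \'etale. Then $P$ lies in the essential image of $\Phi_U^*$ if and only if $p_1^*P \otimes p_2^*P^{-1}$ extends from $U \times_S U$ to the dilatation $(X \times_S X)^{(Y)}$ (cf. \ref{dilatation}).
\end{itemize}
\end{teo}

Part $(a)$ holds over any base. We do not know whether the criterion in $(c)$ still guarantees existence, locally on $S$, when $S$ is nonreduced and $G$ is not \'etale. In the arithmetic case, no hypothesis on the ramification remains:

\begin{cor}\label{introC} (cf. \ref{arith}) Let $S$ be normal and integral, with function field of characteristic $0$. Assume that the smooth locus $X^{\mathrm{sm}}$ of $f$ contains the generic fiber and is dense in every fiber. For any finite locally free commutative $S$-group scheme $G$, every $G$-torsor over $X^{\mathrm{sm}} \setminus Y$ is the pullback of a unique multiplicative $G$-torsor over $\Pic_S(X,Y)$.
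\end{cor}

Over a perfect field, the theory for smooth curves and \'etale groups is the work of Lang, Rosenlicht and Serre \cite{Se59}, with later proofs by Deligne (appendix to \cite{BE}) and Takeuchi \cite{Ta}. The case of a single singular curve is a short deduction from it (cf. \ref{field}); the content of Theorem \ref{introA} lies in the passage to families, where $\Pic_S(X,Y)$ is in general not separated. For smooth $f$, the implication $(ii) \Rightarrow (i)$ is akin to the semicontinuity theorem of Deligne and Laumon \cite{La}. Torsors defined on the whole of a singular family have a dual description, through maps from the Cartier dual of $G$ to the Picard functor, due to Raynaud (\cite{Ra}, 6.2.1). Mehidi and Poiret \cite{MP} give a logarithmic version for nodal curves.

Contou-Carr\`ere \cite{CC90, CC13} studied the Albanese property of global and local Jacobians over a base. For smooth projective curves over a field, and in the limit over all moduli, more general coefficients are treated by Campbell and Hayash \cite{CH}, who allow families of torsors, by Cais and Otabe \cite{CO}, and most recently by Yamashiro \cite{Ya}, who allows any field and any commutative group scheme locally of finite type. Proposition \ref{limit} extends the case of finite groups to singular families. Cais and Otabe also compute the least modulus of a local-local torsor over an algebraically closed field. The dilatation in $(c)$ comes from the work of Abbes and Saito \cite{AS, Sa}. Over a perfect field, R\"ulling and Saito \cite{RS} proved that it computes the motivic conductor of a finite flat torsor.

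Like \cite{Gu}, we follow Deligne in descending $\Nm(P)$ along linear systems. These are now only open subsets of affine spaces, which suffices by Lemmas \ref{rigid} and \ref{closed}. For Theorem \ref{introB}$(a)$ we write down the descent datum as a quotient of two determinants, an elementary form of the method of Tate vector bundles used in \cite{CH}. For $(c)$ we let automorphisms of the formal neighbourhood of $Y$ act on the local symbol.

\subsection*{Notation and conventions.} Sheaves, stacks and torsors are taken for the fppf topology on $S$-schemes, and Picard stacks are strictly commutative (\cite{SGA4}, XVIII 1.4). Geometric points have algebraically closed residue fields. We write $\Tors(T,G)$ for the groupoid of $G$-torsors over $T$, and $\otimes$ for its product. The pullback of a torsor $E$ by a point $q$ is denoted by $E(q)$. Unless otherwise stated, $G$ is a finite locally free commutative $S$-group scheme.

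\section{Preliminaries}

\subsection{} Let $G$ be any abelian sheaf, and let $\Qc$ be a Picard stack or a sheaf of commutative monoids. A \textbf{multiplicative $G$-torsor} over $\Qc$ is a symmetric monoidal morphism $E : \Qc \to BG$. These form a Picard groupoid $\Tors^{\otimes}(\Qc,G)$. A \textbf{splitting} of $E$ is an isomorphism with the neutral object. If $\Qc$ is a monoid, we recover the notion of (\cite{Gu}, Sect. 2): the total space of $E$ is then a commutative monoid, written additively, and a splitting is an additive section. If $\Qc$ is an abelian sheaf, $E$ is an extension of $\Qc$ by $G$.

\begin{lem}\label{coker} Let $q : \Qc \to \Pc$ be an additive morphism of Picard stacks which is locally essentially surjective. Let $\Kc$ be its kernel, the stack of objects $a$ of $\Qc$ with an isomorphism $0 \simeq q(a)$. Then $\Tors^{\otimes}(\Pc,G)$ is equivalent to the groupoid of multiplicative $G$-torsors over $\Qc$ endowed with a splitting over $\Kc$.
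\end{lem}

In the dictionary of (\cite{SGA4}, XVIII 1.4), the surjectivity of $q$ means that $\Kc \to \Qc \to \Pc$ is a distinguished triangle. One then applies $\tau_{\leq 0} R\mathrm{Hom}(-,G[1])$.

\begin{lem}\label{completion} Let $M$ be a sheaf of cancellative commutative monoids, with group completion $M^{\mathrm{gp}}$. Then restriction $\Tors^{\otimes}(M^{\mathrm{gp}},G) \to \Tors^{\otimes}(M,G)$ is an equivalence.
\end{lem}

A multiplicative torsor $E$ over $M$ is itself a cancellative monoid, and two of its sections with the same image in $M^{\mathrm{gp}}$ differ by a unique section of $G$. Hence $E^{\mathrm{gp}}$ is an extension of $M^{\mathrm{gp}}$ by $G$, and $E \mapsto E^{\mathrm{gp}}$ is a quasi-inverse.

\subsection{\label{cartier}} We return to a finite locally free $G$, with Cartier dual $G^{\vee}$. The sheaf $\underline{\mathrm{Ext}}^1(G^{\vee},\Gm)$ vanishes (\cite{SGA7}, VIII 3.3.1), so that
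\begin{equation}\label{duality}
\Tors(T,G) \simeq \Tors^{\otimes}(G^{\vee}_T,\Gm)
\end{equation}
for every $S$-scheme $T$. Any additive construction on invertible sheaves which commutes with base change therefore extends to $G$-torsors. In particular, a finite locally free morphism $\pi : D \to T$ has a norm functor $\Nm_{D} : \Tors(D,G) \to \Tors(T,G)$.

If $G$ is \'etale, a $G$-torsor over $D$ is trivial \'etale locally on $T$, and is thus a torsor under the \'etale sheaf $\pi_* G$. The norm is then the extension of structure group along a homomorphism $\pi_* G \to G$. The stalk of the latter at a geometric point $t$ is
\begin{equation}\label{trace}
(g_x)_{x \in D_t} \mapsto \sum_{x} \mathrm{length}(\Ow_{D_t,x}) \, g_x,
\end{equation}
because a scalar $\lambda$ has norm $\lambda^l$ in an algebra of rank $l$.

\subsection{} In the next two lemmas, $T$ is an $S$-scheme and $W$ is an open subscheme of a vector bundle over $T$, which is quasi-compact over $T$ and contains the zero section. The fibers of $W \to T$ are geometrically integral.

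\begin{lem}\label{rigid} If $G$ is \'etale or $T$ is reduced, any $S$-morphism $g : W \to G$ which vanishes on the zero section is zero.
\end{lem}

Each fiber $W_t$ is reduced and connected, so it is mapped to the unit point of the finite scheme $G_t$. Thus the closed subscheme $g^{-1}(0)$ contains every point of $W$. In the first case it is an open subscheme, and in the second case $W$ is reduced.

\begin{lem}\label{closed} Assume that $G$ is \'etale, and let $Q$ be a $G$-torsor over $W$ with a section $q$ over the zero section. The set $T'$ of points $t \in T$ such that $Q$ is nontrivial on the geometric fiber of $W$ at $t$ is open. If $T'$ is empty, then $Q$ is trivial.
\end{lem}

Let $Q^0_t$ be the connected component of $q(t)$ in $Q_t$. As $Q \to T$ is smooth and of finite presentation, the union $Q^0$ of the $Q^0_t$ is open in $Q$ (\cite{EGA4}, 15.6.5). Each $Q_t^0$ has a rational point, so it is a geometrically connected finite \'etale cover of $W_t$. Hence $t \in T'$ if and only if the degree of this cover is at least $2$. It follows that $T'$ is the image in $T$ of the complement of the diagonal in $Q^0 \times_W Q^0$. This complement is smooth over $T$, so $T'$ is open. If it is empty, then $Q^0 \to W$ is a surjective \'etale monomorphism, hence an isomorphism.

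\section{Rigidified Picard stacks of relative curves}

\subsection{\label{setup}} Let $X,Y,U$ be as in the introduction. \'Etale locally on $S$, the morphism $f$ is projective (\cite{Stacks}, Tag 0E6F). Throughout this section we assume that it is Zariski-locally projective. Locally on $S$, the triple $(X,Y,U)$ comes from a noetherian base.

Let $\Pc = \Pic_S(X,Y)$ be the Picard stack whose objects over $T$ are the invertible sheaves $\Lc$ on $X_T$ endowed with a generator $\alpha$ of $\Lc|_{Y_T}$. Let $M = \Div^+_S(U)$ be the functor of relative effective Cartier divisors of $X_T$ contained in $U_T$. Such divisors are finite locally free over $T$. The monoid $M$ is cancellative, and $\Phi$ extends to an additive morphism $M^{\mathrm{gp}} \to \Pc$.

\begin{prop}\label{divisors} The functor $M$ is a smooth $S$-scheme, and has relatively ample sections locally on $S$. The morphism $M^{\mathrm{gp}} \to \Pc$ is locally essentially surjective.
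\end{prop}

The functor $M$ is an open subscheme of the Hilbert scheme of $X$ (\cite{BLR}, 8.2). For smoothness we may take $S$ noetherian, and we must lift a divisor along a surjection of artinian local rings. The divisor is a finite disjoint union of local schemes, so it is enough to lift an equation at each of its points. The lift is a nonzerodivisor on the closed fiber, hence defines a flat divisor.

Let $s \in S$. Choose a finite subscheme $F$ of $X_s$ containing $Y_s$, the points of $X_s \setminus U_s$, the embedded points, and a closed point of each irreducible component. Let $\Lc$ be an invertible sheaf on $X$ with $H^1(X_s, \Ic_F \Lc_s) = 0$, and let $\alpha$ generate $\Lc|_Y$. Extend $\alpha_s$ to a generator on $F$, and lift the latter to a section $\sigma_s$ on $X_s$. We also have $H^1(X_s,\Ic_{Y_s}\Lc_s) = 0$, and $\Ic_Y \Lc$ is flat over $S$. By cohomology and base change, after shrinking $S$ the section $\sigma_s$ lifts to a section $\sigma$ of $\Lc$ with $\sigma|_Y = \alpha$. By the choice of $F$, the section $\sigma_s$ is a nonzerodivisor with zeroes in $U_s$. Both conditions are open on $S$, so $(\Lc,\alpha)$ is locally of the form $\Phi(D)$.

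Applied to a large power of an ample sheaf, this gives an ample section $D_0$ of $M$. Applied over $T$ to $(\Lc,\alpha) \otimes \Phi(nD_0)$, for any object $(\Lc,\alpha)$ of $\Pc(T)$ and for large $n$, it gives the last assertion.

\subsection{} If $D,D' \in M(T)$ and $u$ is a unit on $D+D'$, the exact sequence
$$
0 \to \Ow_{D'}(-D) \to \Ow_{D+D'} \to \Ow_D \to 0
$$
shows that $\Nm_{D+D'}(u) = \Nm_D(u)\Nm_{D'}(u)$. An invertible sheaf $L$ on $U$ has, locally on $T$, a generator $\ell$ along $D+D'$. The rule $\Nm_D(\ell) \otimes \Nm_{D'}(\ell) \mapsto \Nm_{D+D'}(\ell)$ is thus independent of $\ell$, and makes $D \mapsto \Nm_D(L)$ multiplicative. By \ref{cartier} we obtain an additive functor
$$
\Nm : \Tors(U,G) \to \Tors^{\otimes}(M,G),
$$
both for finite locally free $G$ and for $G = \Gm$.

\begin{prop}\label{sym} If $U$ is smooth over $S$, then $\Nm$ is an equivalence, and restriction to the degree $1$ part $U$ of $M$ is a quasi-inverse.
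\end{prop}

As $\Nm(P)|_U = P$, it suffices to show that a section $e$ over $U$ of a multiplicative torsor $E$ extends uniquely to a splitting. The sum morphism from $U^d$ to the degree $d$ part $M^d$ of $M$ is finite and faithfully flat, and it identifies $M^d$ with $U^d/\mathfrak{S}_d$ (\cite{SGA4}, XVII 6.3.9). The morphism $(x_i) \mapsto \sum e(x_i)$ from $U^d$ to the scheme $E$ is invariant, so it defines a section over $M^d$. Additivity and uniqueness can be checked on the coverings $U^d \to M^d$, where they are clear.

\subsection{\label{relations}} A \textbf{linear equivalence} $r : D \to D'$ between sections of $M$ is an isomorphism $\Phi(D) \to \Phi(D')$. Linear equivalences can be added and composed. Giving one with source $D$ amounts to giving a section of $\Ow(D)$ which equals $1$ on $Y$ and whose zero scheme $D'$ belongs to $M$.

Let $M^{\circ} \subseteq M$ be the open subscheme where $H^1$ of $\Ic_Y(D)$ vanishes on the fibers. It is an ideal of $M$, and by \ref{divisors} it is smooth and surjective over $S$. Let $R$ be the semigroup of linear equivalences with source in $M^{\circ}$. Writing a section as $1+v$ identifies $R$ with an open subscheme of the vector bundle $f_*\Ic_Y(D)$ over $M^{\circ}$. It is quasi-compact over $M^\circ$ and contains the zero section, which consists of the identities $\id_D$. In particular $R$ is smooth over $S$. Its formation commutes with base change.

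Let $\Kc$ be the kernel of $M^{\mathrm{gp}} \to \Pc$; it is an abelian sheaf. Each $r : D \to D'$ defines a section $\kappa(r)$ of $\Kc$ above $D'-D$. For a multiplicative torsor $E$ over $M$, we denote by $Q_E$ the torsor over $R$ with fiber $E(D') \otimes E(D)^{-1}$ at $r$.

\begin{prop}\label{descent} The morphism $\kappa : R \to \Kc$ is an epimorphism. It identifies homomorphisms from $\Kc$ to an abelian sheaf with additive morphisms on $R$ which vanish on the identities. A multiplicative torsor over $\Pc$ is the same as a multiplicative torsor $E$ over $M$ with an additive section of $Q_E$ which is trivial on the identities.
\end{prop}

Locally, a section of $\Kc$ comes from a linear equivalence, and we can add to the latter the identity of a section of $M^{\circ}$. So $\kappa$ is an epimorphism. If $r_1,r_2$ have sources $D_1,D_2$ and $\kappa(r_1) = \kappa(r_2)$, then $r_1 + \id_{D_2} = r_2 + \id_{D_1}$. An additive morphism which vanishes on the identities therefore factors through $\kappa$, necessarily by a homomorphism. The last assertion follows from \ref{coker} and \ref{completion}, on applying this to homomorphisms $\Kc \to E^{\mathrm{gp}}$.

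\begin{cor}\label{criterion} Assume that $G$ is \'etale or that $S$ is reduced. The functor $\Phi^* : \Tors^{\otimes}(\Pc,G) \to \Tors^{\otimes}(M,G)$ is fully faithful, and $E$ lies in its essential image if and only if the torsor $Q_E$ is trivial.
\end{cor}

Lemma \ref{rigid}, for $R \to M^{\circ}$, gives $\mathrm{Hom}(\Kc,G) = 0$, whence full faithfulness. If $Q_E$ has a section $c$, we correct it by a morphism $M^{\circ} \to G$ to make it trivial on the identities. Then $c(r+r') - c(r) - c(r')$ is a morphism $R \times_S R \to G$ vanishing on the zero section over $M^{\circ} \times_S M^{\circ}$. It is zero by \ref{rigid}, and \ref{descent} applies. The converse is clear.

\subsection{\label{boundary}} For the rest of this section, we assume that $U$ is smooth over $S$ and is the complement of a relative effective Cartier divisor $Z$ which meets every irreducible component of every fiber. The geometric fibers of $f$ are then reduced, $Z$ is relatively ample, and $U$ is affine over $S$. (If the fibers are reduced and $U$ is smooth, one can always reach this situation by localizing $S$ and shrinking $U$.)

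For $n \geq 1$, let $\Pc_n, \Kc_n, R_n$ be the objects attached to $Y = nZ$. Objects of $\Pc_n$ have no nontrivial automorphisms, so $\Kc_n$ is a subsheaf of $M^{\mathrm{gp}}$. A section equal to $1$ on $nZ$ is a nonzerodivisor on each fiber, so $R_n$ is the whole vector bundle of \ref{relations}.

If $S = \Spec(A)$ and $Z$ has an equation $z$ in an affine neighbourhood, which is true locally on $S$, we write $\hO_B = \varprojlim_n \Gamma(\Ow_{nZ_B})$ and $\hK_B = \hO_B[z^{-1}]$ for each $A$-algebra $B$. We omit the index when $B=A$.

\begin{prop}\label{limit} Let $S = \Spec(A)$, and let $G$ be finite locally free or equal to $\Gm$. Then $\Phi_U$ induces an equivalence
$$
\varinjlim_n \Tors^{\otimes}(\Pc_n,G) \to \Tors(U,G).
$$
\end{prop}

By \eqref{duality}, an object of either side for a finite $G$ consists of an object for $\Gm$ over the base $G^{\vee}$ and an isomorphism over $(G^{\vee})^2$, subject to identities over $(G^{\vee})^2$ and $(G^{\vee})^3$. Morphisms have a similar description. These bases are affine and the colimit is filtered, so we may assume that $G = \Gm$.

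By \ref{coker}, \ref{completion} and \ref{sym}, an object of $\Tors^{\otimes}(\Pc_n,\Gm)$ is an invertible sheaf $L$ on $U$ with a splitting of $\Nm(L)^{\mathrm{gp}}$ over $\Kc_n$. The failure of an isomorphism of invertible sheaves to respect given splittings is a character of $\Kc_n$. Full faithfulness thus follows from Lemma \ref{characters} below. Essential surjectivity is then a Zariski-local question on $S$, and follows from Lemma \ref{lattice}.

\begin{lem}\label{characters} Let $S = \Spec(A)$. Any homomorphism $\psi : \Kc_n \to \Gm$ is trivial on $\Kc_m$ for large $m$.
\end{lem}

We first prove the analogous assertion for $\psi : \Kc_n \to \Ga$, when $A = k$ is an algebraically closed field. In this case $\Pc_n$ is a smooth $k$-group scheme (\cite{BLR}, Ch. 8). The pushout of $0 \to \Kc_n \to M^{\mathrm{gp}} \to \Pc_n \to 0$ along $\psi$ is a smooth commutative $k$-group $H$, with a homomorphism $M^{\mathrm{gp}} \to H$ extending $\psi$. We apply Rosenlicht's theorem (\cite{Se59}, III, Th. 1) to the morphism $U \to H$, on each component of $U$ and after translation into $H^0$. It provides a divisor $\mathfrak{m}$ on the normalization of $X$, supported outside $U$, such that $\mathrm{div}(g)$ maps to $0$ in $H(k)$ whenever $g \equiv 1 \bmod \mathfrak{m}$. When the pullback of $mZ$ contains $\mathfrak{m}$, the function $\psi$ vanishes on $R_m(k)$, hence on the smooth scheme $R_m$.

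Now let $A$ be noetherian and let $\psi$ be as in the lemma. We view $\psi$ as a unit on the vector bundle $R_n$, equal to $1$ on the zero section. It is congruent to $1$ modulo the nilradical $J_0$ of $A$. Choose ideals $J_0 \supset J_1 \supset \dots \supset J_l = 0$ with $J_i/J_{i+1} \simeq A/\mathfrak{p}_i$ for primes $\mathfrak{p}_i$; note that $J_i^2 \subseteq J_{i+1}$. Suppose that $\psi \equiv 1 \bmod J_i$ on $R_m$. By flatness, the class of $\psi - 1$ modulo $J_{i+1}$ is an additive function on $R_m \otimes_A A/\mathfrak{p}_i$, which vanishes on the identities. After increasing $m$, it vanishes over an algebraic closure of the fraction field of $A/\mathfrak{p}_i$ by the first paragraph, hence it vanishes by flatness. We conclude by induction on $i$.

In general, $(X,Z)$ comes from a pair with the same properties over a finitely generated subring $A_0$ of $A$, and we now let $\Kc_n$ and $R_n$ denote the objects over $A_0$. We claim that $\Kc_n$ is generated by the image of a quasi-compact open subscheme $R'$ of $R_n$.

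There is an integer $h$ such that $H^1(X_s,\mathcal{N}(hZ)) = 0$ for all geometric fibers $X_s$ and all $\mathcal{N}$ of degree $0$ on each component. Indeed, let $\delta$ be the colength of $\Ow_{X_s}$ in its normalization, and let $g_i$ be the genera of the normalized components. The conductor has degree at most $2\delta$ on the normalization, so by Riemann-Roch any $h \geq 2\delta + 2\sum g_i$ works; and $\delta + \sum g_i \leq \deg Z - \chi(\Ow_{X_s})$ is bounded. We take for $R'$ the part of $R_n$ of degree at most $(h+n)\deg Z + 1$.

Let $r : D \to D'$ be a section of $R_n$. Locally for the fppf topology we can write $D = \sum_{i=1}^d x_i$ and $D' = \sum_{i=1}^d y_i$, where $x_i$ and $y_i$ lie in the same component of each geometric fiber of $U$: this can be arranged on one fiber since $D$ and $D'$ have the same multidegree, and it is an open condition by (\cite{EGA4}, 15.6.5). Choose locally a rigidification of $\Ow((h+n)Z)$. By the choice of $h$, its product with $\Phi(\sum_{i \leq j}(y_i - x_i))$ is locally of the form $\Phi(D_j)$ with $D_j \in M^{\circ}$, and we may take $D_d = D_0$. The linear equivalences $r_j : D_j + x_j \to D_{j-1} + y_j$ lie in $R'$, and $\kappa(r) = \sum \kappa(r_j)$ because both sides equal $D'-D$ in $M^{\mathrm{gp}}$. This proves the claim.

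The restrictions of $\psi^{\pm 1}$ to $R'_A$ are defined over a finitely generated $A_0$-subalgebra $A_1$ of $A$. By the claim, each affine open $V \subseteq R_n$ has an affine fppf covering $V'$ on which $\psi^{\pm 1}$ belong to $\Ow(V') \otimes_{A_0} A_1$. Since $\Ow(V) \otimes_{A_0} A/A_1$ injects into $\Ow(V') \otimes_{A_0} A/A_1$, they belong to $\Ow(V) \otimes_{A_0} A_1$. So $\psi$ is defined over $A_1$, where it is a character by flatness, and the noetherian case applies.

\begin{lem}\label{lattice} Let $S = \Spec(A)$, and assume that $Z$ has an equation $z$ in an affine neighbourhood. Every invertible sheaf $L$ on $U$ comes from $\Tors^{\otimes}(\Pc_n,\Gm)$ for large $n$.
\end{lem}

Write $U = \Spec(C)$, and view $L$ as a $C$-module. There is an exact sequence
$$
0 \to C \to \hK/z\hO \to H^1(X,\Ow(-Z)) \to 0.
$$
Its last term is finite projective over $A$, as $\Ow(-Z)$ has no nonzero section on any fiber. Choose an $A$-linear retraction onto $C$. Its kernel is finitely generated, and $\hK_B/z\hO_B = (\hK/z\hO) \otimes_A B$. We thus obtain an integer $a \geq 0$ and $B$-linear retractions $\rho_0 : \hK_B \to C_B$, functorial in $B$, such that
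$$
z\hO_B \subseteq \ker(\rho_0) \subseteq z^{-a}\hO_B.
$$
Write $L = eC^l$ for an idempotent matrix $e$ with entries in $C \cap z^{-b}\hO$, where $b \geq 0$. Put $\widehat{L}_B = e\hK_B^l$. Then $\rho = e \circ \rho_0^{\oplus l}$ is a retraction of $\widehat{L}_B$ onto $L_B$. Its kernel $V$ contains $\widehat{L}_B \cap z\hO_B^l$. It is contained in $z^{-a-b}\hO_B^l$, since $v = e(v - \rho_0 v)$ for $v \in V$. Fix $n > a+b$. Then $V$ is stable under the group $1 + z^n\hO_B$, and so is $\ker(\rho_0)$.

For $D \in M(B)$, put $L(D) = \Gamma(U_B, L \otimes \Ow(D))$. As $D$ does not meet $Z$, this module maps to $\widehat{L}_B$. If $V(D)$ is the inverse image of $V$, then $L(D) = L_B \oplus V(D)$. A linear equivalence $r : D \to D'$ in $R_n(B)$ gives an isomorphism $L(D) \to L(D')$, compatible with the multiplication by an element of $1+z^n\hO_B$ on $\widehat{L}_B$. It therefore maps $V(D)$ onto $V(D')$, and so defines an isomorphism of finite projective $B$-modules
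$$
\theta^L_r : L(D)/L_B \simeq V(D) \to V(D') \simeq L(D')/L_B.
$$
The retraction $\rho_0$ gives in the same way an isomorphism $\theta_r^C$. Since
$$
\Nm_D(L) = \det(L(D)/L_B) \otimes \det(C(D)/C_B)^{-1},
$$
the quotient $c_r = \det(\theta^L_r)/\det(\theta^C_r)$ is an isomorphism $\Nm_D(L) \to \Nm_{D'}(L)$. It is compatible with base change, with identities and with composition.

By \ref{descent} it remains to see that $c$ is additive. As $r + r' = (r + \id) \circ (\id + r')$, it suffices to show that $c_{r + \id_{D''}} = c_r \otimes \id$ for $D'' \in M(B)$. Locally on $\Spec(B)$, choose a generator $\ell$ of $L$ along $D+D'+D''$. Then $c_r$ sends $\Nm_D(\ell)$ to $\det(\tau_r) \Nm_{D'}(\ell)$, where $\tau_r$ is the automorphism $(\theta_r^C)^{-1} \ell^{-1} \theta_r^L \ell$ of $C(D)/C_B$. Now $\theta^L_{r+\id_{D''}}$ restricts to $\theta^L_r$ on $L(D)/L_B$, and on the quotient $L(D+D'')/L(D)$ it is induced by $\id_L \otimes r$. The same holds for $C$. Hence $\tau_{r+\id_{D''}}$ restricts to $\tau_r$ on $C(D)/C_B$ and induces the identity on the quotient. The two determinants are equal, as required.

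\begin{lem}\label{pairing} Let $f$ be Zariski-locally projective with geometrically reduced fibers. The restriction to $X^{\mathrm{sm}}$ of a $G$-torsor over $X$ is the pullback of a multiplicative $G$-torsor over $\Pic_S(X,\emptyset)$.
\end{lem}

No divisor $Z$ is needed here. Deligne's pairing $\langle L,L' \rangle$ of invertible sheaves on $X$ is biadditive and commutes with base change, and for a relative effective Cartier divisor $D$ there is an isomorphism $\langle L,\Ow(D)\rangle \simeq \Nm_D(L)$, additive in $L$. See (\cite{SGA4}, XVIII 1.3) for smooth curves, and \cite{Du, EF} for flat projective families. The functor $L \mapsto \langle L,-\rangle$ thus solves the problem for $\Gm$ additively, and \ref{cartier} applies.

\section{Geometric local class field theory}

\subsection{\label{symbol}} Let $X,Z,U$ be as in \ref{boundary}. The group of units of the completion of $X$ along $Z$ is the affine $S$-group scheme $\OO_Z^{\times} = \varprojlim_n \mathrm{Res}_{nZ/S}\Gm$. It maps to each $\Pc_n$ by $\iota(u) = (\Ow_X,u)$. Let $P$ be a $G$-torsor over $U$. Locally on $S$, Proposition \ref{limit} writes $P$ as $\Phi_U^*E$ with $E$ multiplicative over some $\Pc_n$. The \textbf{local symbol} of $P$ is the multiplicative torsor $\chi_P = \iota^*E$. By \ref{limit} it is well defined, additive in $P$ and compatible with base change. It therefore exists over any $S$.

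When $\hO$ and $\hK$ are defined, we call a torsor over $\Spec(\hK)$ \textbf{unramified} if it is the restriction of a torsor over $\Spec(\hO)$.

\begin{prop}\label{locality} If $P|_{\hK}$ is unramified, then $\chi_P$ is split. In particular the isomorphism class of $\chi_P$ depends only on $P|_{\hK}$.
\end{prop}

By the gluing theorem of Beauville and Laszlo for finite projective modules \cite{BL}, which is compatible with tensor products, $P$ extends to a $G$-torsor over $X$. By \ref{pairing} we can take for $E$ a pullback from $\Pic_S(X,\emptyset)$, and $\OO_Z^{\times}$ maps trivially to this stack.

\subsection{\label{coordinate}} Let $F \in A[t]$ be monic of positive degree. The divisor $F=0$ of the affine line gives rings $\hO = \varprojlim A[t]/(F^n)$ and $\hK = \hO[F^{-1}]$, and a group scheme $\OO^{\times}$ with $\OO^{\times}(B) = \hO_B^{\times}$. When $\hO$ or $\hK$ plays the role of $B$, we name its variable $y$. The \textbf{local Abel-Jacobi point} is
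$$
\varphi = t - y \in \OO^{\times}(\hK),
$$
as in \cite{CC13, Su} up to normalization. A \textbf{coordinate} along a relative divisor $Z$ of a smooth curve over $A$ is an identification of the completion along $Z$ with such a ring $\hO$, under which $Z$ is defined by $F$.

\begin{lem}\label{locglob} Let $X$ be smooth and projective over $A$, let $W$ be the disjoint union of relative effective divisors $nZ$ and $W'$, and fix a coordinate along $Z$. Let $E$ be a multiplicative $G$-torsor over $\Pic_A(X,W)$, with pullbacks $P$ to $X \setminus W$ and $\chi$ to $\OO^{\times}$. Then $P|_{\hK} \otimes \chi(\varphi)^{-1}$ is unramified.
\end{lem}

Let $\Delta \subseteq X_{\hO}$ be the graph of $\Spec(\hO) \to X$. It is disjoint from $W'_{\hO}$, and its intersection with $nZ_{\hO}$ is defined by the nonzerodivisor $t-y$. So $\Ow(\Delta)$ has a rigidification $\alpha$ over $\hO$ with $1 = (t-y)\alpha$ on $nZ$ and $1 = \alpha$ on $W'$. Over $\hK$ we have $\Phi(\Delta) = (\Ow(\Delta),\alpha) \otimes \iota(\varphi)$, and we apply $E$.

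\begin{lem}\label{localunique} Let $\chi$ be a multiplicative $G$-torsor over the group $\OO^{\times}$ of \ref{coordinate}. If $\chi(\varphi)$ is unramified, then $\chi$ is split.
\end{lem}

Let $Z \subseteq \mathbb{P}^1_A$ be defined by $F$. By finite presentation, $\chi$ comes from some $\mathrm{Res}_{nZ/A}\Gm$. For a point $(\Lc,\alpha)$ of degree $d$ of $\Pic_A(\mathbb{P}^1,n(Z+\infty))$, there is a unique isomorphism $\Lc \simeq \Ow(d\infty)$ which sends $\alpha|_{\infty}$ to $t^d$. Let $\beta(\Lc,\alpha)$ be the image of $\alpha|_{nZ}$. Then $\beta$ is a homomorphism to $\mathrm{Res}_{nZ/A}\Gm$, with $\beta \iota(u) = u$ and $\beta \Phi(y) = t-y$.

Put $E = \beta^*\chi$. Its pullback $P$ to $\mathbb{A}^1 \setminus Z$ restricts to $\chi(\varphi)$ over $\hK$, so $P$ extends to $\mathbb{A}^1$ by \cite{BL}. By \ref{limit} for $(\mathbb{P}^1,\infty)$, it comes from a multiplicative torsor $E'$ over some $\Pic_A(\mathbb{P}^1,m\infty)$. By \ref{limit} for $(\mathbb{P}^1,Z+\infty)$, the torsors $E$ and $E'$ become isomorphic at a higher level. Their pullbacks to $\OO^{\times}$ are $\chi$ and the neutral object.

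\subsection{\label{dilatation}} Let $X,Z,U$ be as in \ref{boundary}, with $f$ smooth and $Y = Z$. Blow up the diagonal copy of $Y$ in $X \times_S X$. The \textbf{dilatation} $(X \times_S X)^{(Y)}$ is the open subscheme of the blow-up on which the inverse images of $Y \times_S X$ and $X \times_S Y$ both coincide with the exceptional divisor. The complement of this divisor in the dilatation is $U \times_S U$. A pair of $S$-morphisms $x,x' : T \to X$ factors through the dilatation as soon as $x^{-1}(Y)$ and $x'^{-1}(Y)$ are one and the same effective Cartier divisor, on which $x = x'$.

\begin{prop}\label{AS} In this situation, let $S = \Spec(A)$ and assume that there is a coordinate $t$ along $Y$ which is a unit of $\hO$. Assume that $A$ is reduced or that $G$ is \'etale. If $p_1^*P \otimes p_2^*P^{-1}$ extends to a $G$-torsor over $(X \times_S X)^{(Y)}$, then $\chi_P$ splits over the subgroup of $\OO^{\times}$ of units congruent to $1$ modulo $F$.
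\end{prop}

Choose $n$ such that $\chi = \chi_P$ comes from $\mathrm{Res}_{nY/A}\Gm$, and let $H$ be the subgroup of the latter formed by the units congruent to $1$ modulo $F$. It is an affine space over $A$, with universal point $1 + Fg$, where $g$ is the universal polynomial of degree less than $(n-1)\deg F$. Put $\phi(t) = t(1+Fg)$. Let $\Omega = \Spec(B) \subseteq H$ be the open subscheme where $\phi'(t)$ is invertible modulo $F$. It contains the unit section. We first show that $\chi$ has a section over $\Omega$.

We have $\phi(t) \equiv t$ and $F(\phi(t))/F(t) \equiv \phi'(t)$ modulo $F$. Hence $t \mapsto \phi(t)$ defines an automorphism of $\hO_B$ which preserves the ideal $(F)$ and is the identity modulo $F$. The corresponding pair of morphisms $\Spec(\hO_B) \to X$, given by $\phi$ and by the identity, factors through the dilatation. Therefore $\phi^*P \otimes P^{-1}$ is unramified over $\hK_B$. By \ref{locglob}, so is
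$$
\chi(t - \phi(y)) \otimes \chi(t-y)^{-1}.
$$
Let $\sigma$ be the automorphism $u(t) \mapsto u(\phi(t))$ of the group $\OO^{\times}_B$. We have $\sigma(t-\phi(y)) = (t-y)w$, where $w$ is the polynomial $(\phi(t)-\phi(y))/(t-y)$. At a geometric point where $F(t) = F(y) = 0$, the value of $w$ is $1$ if $t \neq y$, and $\phi'(t)$ if $t=y$. So $w$ belongs to $\OO^{\times}(\hO_B)$, and $\chi(\sigma^{-1}w)$ is unramified. The multiplicative torsor
$$
\chi' : u \mapsto \chi(\sigma^{-1}u) \otimes \chi(u)^{-1}
$$
thus has an unramified fiber at $\varphi$. It is split by \ref{localunique}, applied over $B$. Evaluating it at the $B$-point $u = \sigma(t)$, we find that $\chi(\phi(t)/t)$ is trivial. As $\phi(t)/t$ is the universal point of $\Omega$, we have obtained a section $s$ of $\chi$ over $\Omega$. We normalize it so that $s(1) = 0$.

The product $\Omega \times_A \Omega \to H$ is smooth and surjective. Its fiber square is an open subscheme of $H^3$ containing the origin, on which $s(u)+s(v)-s(u')-s(v')$ vanishes by \ref{rigid}. So $s(u)+s(v)$ descends to a section of $\chi$ over $H$. This section is additive by \ref{rigid} for $H \times_A H$.

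\subsection{\label{serre}} Let $k$ be an algebraically closed field and let $G$ be a finite abelian group. Take $F = t$ in \ref{coordinate}, so that $\hK = k((y))$. Let $\UU^{(d)} \subseteq \OO^{\times}$ be the group of units congruent to $1$ modulo $t^d$, with $\UU^{(0)} = \OO^{\times}$. We use the following theorem of Serre and Suzuki (\cite{Se61}, 3.2; \cite{Su}, Th. A), recalled in (\cite{Gu}, Sect. 3). The map $\chi \mapsto \chi(\varphi)$ is a bijection from isomorphism classes of multiplicative $G$-torsors over $\OO^{\times}$ to $H^1(\hK,G)$. Moreover $\chi$ splits over $\UU^{(d)}$ if and only if $\chi(\varphi)$ has ramification bounded by $d$, in the sense that its character kills the $d$-th upper ramification group. The bijection does not depend on the uniformizer, since another choice multiplies $\varphi$ by a point of $\OO^{\times}(\hO)$.

Let $X,Y,U$ be as in the introduction, with $S = \Spec(k)$, and let $\nu : \widetilde{X} \to X$ be the normalization of $X_{\mathrm{red}}$. Let $P$ be a $G$-torsor over $U$ and let $x \in X \setminus U$. For each branch $b \in \nu^{-1}(x)$, let $m_b$ be the multiplicity in $X$ of the component which carries $b$. Let $\OO_b^{\times}$ be the group of units of $\widehat{\Ow}_{\widetilde{X},b}$, and let $\chi_b$ be the multiplicative torsor over it corresponding to the restriction of $P$ to the local field at $b$. Let $\UU_x$ be the proalgebraic $k$-group of units of $\widehat{\Ow}_{X,x}$ which are equal to $1$ on $Y$; if $x \notin Y$, this is the full group of units. It maps to each $\OO_b^{\times}$.

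\begin{defi}\label{bounded} The torsor $P$ has \textbf{ramification bounded by $Y$ at $x$} if the multiplicative torsor
$$
\chi_x = \bigotimes_{b \in \nu^{-1}(x)} \big(\chi_b|_{\UU_x}\big)^{\otimes m_b}
$$
is split. For a general base $S$ and a finite \'etale $G$, we say that $P$ has \textbf{ramification bounded by $Y$ above $s \in S$} if this holds at every point of $X_{\bar{s}} \setminus U_{\bar{s}}$, for a geometric point $\bar{s}$ above $s$. The proof of \ref{mainA} shows that the choice of $\bar{s}$ is irrelevant.
\end{defi}

\begin{exemple}\label{examples} If $x$ is a smooth point, then $\UU_x = \UU^{(d)}$, where $d$ is the multiplicity of $Y$ at $x$. By \ref{serre} we recover the condition of \cite{Gu}.

If $x \notin Y$ is a node, then $\UU_x = \Gm \times \UU^{(1)}_b \times \UU^{(1)}_{b'}$, with $\Gm$ embedded diagonally. The condition says that $P$ is tame on both branches, and that the two characters of the tame inertia group $\varprojlim \mu_n(k)$ are inverse to each other.

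If $x \notin Y$ is an ordinary cusp in characteristic $p>0$, then $\UU_x = \Gm \times \UU_b^{(2)}$. The condition says that the local character has $p$-power order and Swan conductor at most $1$.
\end{exemple}

\section{Geometric global class field theory}

\subsection{} Let $X,Y,U$ be as in the introduction. We begin with the case of a single curve.

\begin{prop}\label{field} Let $S$ be the spectrum of an algebraically closed field $k$, let $G$ be a finite abelian group and let $P$ be a $G$-torsor over $U$. Then $\Nm(P)$ comes from $\Tors^{\otimes}(\Pic_k(X,Y),G)$ if and only if $P$ has ramification bounded by $Y$ at every point of $X \setminus U$.
\end{prop}

We keep the notation of \ref{serre}. Let $\widetilde{P}$ be the torsor over $\nu^{-1}(U)$ which equals $\nu^*P^{\otimes m}$ above a component of multiplicity $m$. For a nonzerodivisor $h$ of $\Ow_{X,x}$ at a closed point $x$, we have (\cite{Fu}, A.2.7 and 1.2.3)
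$$
\mathrm{length}(\Ow_{X,x}/h) = \sum_{b \in \nu^{-1}(x)} m_b \, \mathrm{ord}_b(h).
$$
By \eqref{trace}, for any section $\pi : D \to T$ of $\Div_k^+(U)$, the torsors $\Nm_D(P)$ and $\Nm_{\nu^*D}(\widetilde{P})$ are therefore obtained from $P|_D$ by the same homomorphism $\pi_*G \to G$. This identification is compatible with sums. Hence $\Nm(P)$ is the pullback of $\Nm(\widetilde{P})$ by $D \mapsto \nu^*D$.

There is a divisor $\widetilde{W}$ with support $\widetilde{X} \setminus \nu^{-1}(U)$ such that $\Nm(\widetilde{P})$ comes from a multiplicative torsor $\widetilde{E}$ over $\Pic_k(\widetilde{X},\widetilde{W})$. This is classical; it also follows from \ref{sym}, together with \ref{limit} on the components which meet $\widetilde{W}$ and \ref{pairing} on the others. By \ref{locglob} and \ref{serre}, the pullback of $\widetilde{E}$ to $\OO_b^{\times}$ is $\chi_b^{\otimes m_b}$.

Let $W \subseteq X$ be a finite subscheme with support $X \setminus U$ which contains $Y$ and the image of $\widetilde{W}$. Let $E$ be the pullback of $\widetilde{E}$ to $\Pic_k(X,W)$, so that $\Phi^*E \simeq \Nm(P)$. By the full faithfulness in \ref{criterion} for $(X,W)$, the torsor $\Nm(P)$ comes from $\Pic_k(X,Y)$ if and only if $E$ does. The morphism $\Pic_k(X,W) \to \Pic_k(X,Y)$ is locally essentially surjective, and its kernel is the group $H_W$ of units of $\Ow_W$ equal to $1$ on $Y$. By \ref{coker}, the condition is that $E$ splits over $H_W$. This holds for every sufficiently large $W$ or for none, so it is equivalent to the splitting of $E$ over $\varprojlim H_W = \prod_x \UU_x$. The pullback of $E$ to $\UU_x$ is $\chi_x$, which ends the proof.

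\begin{teo}\label{mainA} Let $G$ be finite \'etale and let $P$ be a $G$-torsor over $U$. The set $S_P$ of points of $S$ above which $P$ has ramification bounded by $Y$ is closed. The functor
$$
\Phi^* : \Tors^{\otimes}(\Pic_S(X,Y),G) \to \Tors^{\otimes}(\Div^+_S(U),G)
$$
is fully faithful, and $\Nm(P)$ lies in its essential image if and only if $S_P = S$.
\end{teo}

Both sides are stacks over $S$, so full faithfulness is an \'etale-local question. It holds by \ref{setup} and \ref{criterion}. The other assertions are then \'etale-local as well, and we may assume that $f$ is projective.

Consider the torsor $Q = Q_{\Nm(P)}$ over $R$ (cf. \ref{relations}). It has a canonical section over the zero section of $R \to M^{\circ}$. By \ref{closed}, the points of $M^{\circ}$ at which $Q$ is nontrivial on the geometric fiber form an open set $T'$. Let $\bar{s}$ be a geometric point above $s \in S$. By \ref{field} and \ref{criterion}, the ramification of $P_{\bar{s}}$ is bounded by $Y_{\bar{s}}$ if and only if $Q$ is trivial over $R_{\bar{s}}$. By \ref{closed}, applied over $\bar{s}$, this happens if and only if $T'$ has no point above $s$. So $S \setminus S_P$ is the image of $T'$ under the smooth morphism $M^{\circ} \to S$, and it is open.

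Finally $S_P = S$ if and only if $T'$ is empty. By \ref{closed} this means that $Q$ is trivial, and we conclude by \ref{criterion}. Together with \ref{sym}, this proves Theorem \ref{introA}.

\begin{rema} The closedness of $S_P$ bounds ramification on each branch of a singular fiber. Suppose that $S$ is irreducible and that $S_P$ contains its generic point. Let $\mathfrak{c}$ be the conductor ideal of a reduced geometric fiber at a point $x$ outside $U$. Then $\mathfrak{c}\Ic_Y$ is an ideal of the normalization, of some order $d_b$ at each branch $b$, and $\UU_x$ contains $\UU_b^{(d_b)}$. The ramification of $P$ on $b$ is therefore bounded by $d_b$.
\end{rema}

\subsection{} We now turn to Theorem \ref{introB}. From here on, $G$ is finite locally free and $U$ is smooth over $S$.

\begin{teo}\label{mainB} Let $U = X \setminus Z$ be as in \ref{boundary}, and let $\UU_Y \subseteq \OO_Z^{\times}$ be the subgroup of units equal to $1$ on $Y$. Then $\Tors^{\otimes}(\Pic_S(X,Y),G)$ is equivalent, through $\Phi_U^*$, to the groupoid of $G$-torsors $P$ over $U$ endowed with a splitting of $\chi_P$ over $\UU_Y$.
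\end{teo}

Both sides are Zariski stacks, so we may assume that $S$ is affine. Then $Y \subseteq nZ$ for large $n$. The morphism $\Pc_n \to \Pic_S(X,Y)$ is locally essentially surjective, since units lift along surjections of semilocal rings. Its kernel is the group $H_n$ of units on $nZ$ equal to $1$ on $Y$. By \ref{coker}, the groupoid in question is equivalent, compatibly with $n$, to that of multiplicative torsors over $\Pc_n$ with a splitting over $H_n$. We pass to the colimit in $n$. The torsors become $G$-torsors over $U$ by \ref{limit}. The splittings become splittings over $\UU_Y = \varprojlim H_n$, because $G$ is of finite presentation.

\begin{teo}\label{mainN} If $S$ is reduced, then $\Phi_U^*$ is fully faithful. If $S$ is normal and integral, with generic point $\eta$, then a $G$-torsor $P$ over $U$ comes from $\Pic_S(X,Y)$ if and only if $P_{\eta}$ comes from $\Pic_{\eta}(X_{\eta},Y_{\eta})$.
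\end{teo}

As in \ref{mainA} we may assume that $f$ is projective, and the first assertion follows from \ref{sym} and \ref{criterion}. If $P_{\eta}$ comes from the Picard stack, then $Q_{\Nm(P)}$ has a section over $R_{\eta}$. The scheme $R$ is smooth over $S$, so it is normal and its generic points lie in $R_{\eta}$. Since $Q_{\Nm(P)}$ is finite over $R$, the section extends to $R$, and \ref{criterion} applies. The converse is clear.

\subsection{\label{arith}} We deduce Corollary \ref{introC}, with $U = X^{\mathrm{sm}} \setminus Y$. In characteristic $0$ the group $G_{\eta}$ is \'etale and all ramification is tame. Every point of $X_{\bar{\eta}} \setminus U_{\bar{\eta}}$ is a smooth point at which $Y_{\bar{\eta}}$ has multiplicity at least $1$. So $P_{\eta}$ has ramification bounded by $Y_{\eta}$. It comes from the Picard stack by \ref{mainA} over $\eta$, and we conclude by \ref{mainN}.

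\begin{teo}\label{mainC} Let $X,Y,U$ be as in \ref{dilatation}, and assume that $S$ is reduced or that $G$ is \'etale. Then $\Phi_U^*$ is an equivalence from $\Tors^{\otimes}(\Pic_S(X,Y),G)$ to the groupoid of $G$-torsors $P$ over $U$ such that $p_1^*P \otimes p_2^*P^{-1}$ extends to a $G$-torsor over $\Gamma = (X \times_S X)^{(Y)}$.
\end{teo}

Full faithfulness is already known. Let $x,x' : \Gamma \to X$ be the two projections, viewed as divisors of $X_{\Gamma}$. The canonical sections of $\Ow(x)$ and $\Ow(x')$ restrict to nonzerodivisors on $Y_{\Gamma}$, being invertible on the schematically dense open subscheme $Y_{U \times_S U}$. Their zero schemes in $Y_\Gamma$ are the graphs of $x : x^{-1}(Y) \to Y$ and of $x' : x'^{-1}(Y) \to Y$, which coincide. The quotient of the two sections is therefore a rigidification of $\Ow(x-x')$. This defines a morphism $\gamma : \Gamma \to \Pic_S(X,Y)$ extending $\Phi(x) \otimes \Phi(x')^{-1}$. If $P = \Phi_U^*E$, then $\gamma^*E$ is the required extension.

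The converse is \'etale-local on $S$ by full faithfulness. The units of $\Ow_{2Y}$ which generate it as an algebra over the base form an open subscheme of a vector bundle over $S$. It is surjective over $S$, since $f$ is a smooth curve. So we may assume that $S = \Spec(A)$ and that such a unit $t$ exists, and we lift it to $\hO$. Let $F$ be the characteristic polynomial of $t$ on $\Ow_Y$. The surjections $A[t]/(F) \to \Ow_Y$ and $A[t]/(F^2) \to \Ow_{2Y}$ are isomorphisms by comparison of ranks. Hence $F(t)$ generates the ideal of $Y$ in $\hO$, and $t$ is a coordinate. By \ref{AS} the symbol $\chi_P$ splits over $\UU_Y$, and \ref{mainB} applies.

\begin{rema}\label{counter} The following examples explain the hypotheses of our theorems.

$(1)$ Uniqueness over arbitrary bases fails for every nonreduced finite commutative group $G$ over a field $k$ of characteristic $p$. Take $S = \Spec(k[\varepsilon]/(\varepsilon^2))$, $X = \mathbb{P}^1$ and $Y = 2\infty$, so that $\Pic_S(X,Y) = \Z \times \Ga$. Let $v \neq 0$ be an element of $\mathrm{Lie}(G)$, and let $w(a,b)$ be the integral polynomial $((a+b)^p - a^p - b^p)/p$. The cocycle $\varepsilon v \, w(a,b)$ defines an extension of $\Ga$ by $G$. Its underlying torsor is trivial, and so is its pullback to $U = \mathbb{A}^1$. A splitting would be trivial modulo $\varepsilon$ by \ref{rigid}, and would exhibit $w$ as the coboundary of a polynomial over $k$, which it is not. The splitting in \ref{mainB} is thus an additional structure on $P$.

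$(2)$ For $G = \alpha_p$, no condition on geometric fibers ensures existence, even over a field $k$. If $a \in k$ is not a $p$-th power, the torsor $u^p = at^p$ over $\mathbb{A}^1_k$ is nontrivial, but trivial at $t=0$ and trivial over $\bar{k}$. It does not come from $\Pic_k(\mathbb{P}^1,\infty) = \Z$, as it is not constant.

$(3)$ If $U$ is not smooth, the functor $\Nm$ need not be faithful, so that Theorem \ref{introA} does not yield an equivalence with torsors over $U$. If all the components of a curve have even multiplicity and $G = \Z/2\Z$, then $\Nm$ kills every automorphism by \eqref{trace}.
\end{rema}

\end{document}
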